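\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[square]{natbib}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\cat}[1]{\mathsf{#1}}
\newcommand{\mT}{\mathbb{T}}
\newcommand{\mV}{\mathbb{V}}
\newcommand{\mF}{\mathbb{F}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\kto}{\rightharpoonup}
\newcommand{\df}[1]{\emph{\textbf{#1}}}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Hom}{Hom}

\title{Kleisli dualities and tensor products by means of densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

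\begin{abstract}
We give a short proof of the theorem of Hofmann and Nora on dualities for Kleisli categories and their compatibility with tensor products. One compactness argument shows that a hemimorphism is the union of its densities. This yields the dualities, and also a closed formula for the extension of a bimorphism to the product space.
\end{abstract}

\maketitle

\section*{Introduction}

This note is prompted by \citep{HN13}, where Hofmann and Nora use monads to extend Stone-type dualities from maps to relations. Their main result has two parts. The first is a criterion for a Kleisli category to be dual to a category of algebras, with six applications. The principal ones are the equivalences
\[
 \cat{SpecRel}\simeq\cat{DLat}_{\bot,\vee}^\op
 \qquad\text{and}\qquad
 \cat{StoneRel}\simeq\cat{Bool}_{\bot,\vee}^\op
\]
of \citep{CLP91} and \citep{Hal56}, which match relations between spectral spaces (or Stone spaces) with hemimorphisms between distributive lattices (or Boolean algebras). The second part says that these two equivalences carry the topological product to a tensor product representing bimorphisms.

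We derive both parts (Proposition~\ref{prop:J}, Theorems~\ref{thm:dual} and~\ref{thm:tensor}) with the help of a single identity. If $\varphi$ sends the compact opens of a spectral space to sets and preserves finite unions, then
\[
 \varphi(A)=\bigcup_{x\in A}\varphi_x,\qquad\text{where }\varphi_x=\bigcap_{U\ni x}\varphi(U).
\]
This identity is used twice:
\begin{itemize}
\item for two-valued $\varphi$ it describes the points of the Vietoris space, from which both the spectrality of that space and the dualities follow;
\item applied to the first variable of a bimorphism $f$, it shows that
\begin{equation}\label{eq:formula}
 W\longmapsto\bigcup_{x\in X}\ \bigcap_{A\ni x}f(A,W_x)
\end{equation}
extends $f$ to all compact opens $W\subseteq X\times Y$; here $W_x$ is the section of $W$ at $x$.
\end{itemize}

The main simplification is \eqref{eq:formula}. The obstacle to extending a bimorphism is that $W$ is a union of rectangles in many ways. In \citep[Lemma 4.3]{HN13} it is overcome by refining finite covers by rectangles in both coordinates, and \citep{NH14} uses a common subdivision in a special case. The algebraic route, followed in \citep{LUM25}, first constructs the tensor product of semilattices, then needs the theorem of \citep{Fra76} that it is a distributive lattice, then identifies it with the coproduct, and finally transports it along the duality. One may also start from the representation theorem for operators in several variables of \citep{Gol89}. Formula \eqref{eq:formula} needs none of this. It does not refer to a decomposition of $W$, so there is no question of well-definedness, and it preserves finite unions because sections and filtered intersections do. Our proof also dispenses with the categories of adjunctions and the theory of stably compact spaces used in \citep{HN13}.

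We know of no earlier use of \eqref{eq:formula} for this purpose, but the other ingredients are not new. The sets $\varphi_x$ define the dual relation in \citep{JT51} and \citep{Hal56}, and the word ``density'' comes from the analogous formula for idempotent measures (see \citep{Aki99}). The proof of Proposition~\ref{prop:J} is the usual transposition argument for the Kleisli comparison functor (compare \citep{HKHJ16}), carried out on points. Presentations of Vietoris spaces by generators and relations can be found in \citep[III.4]{Joh82} and \citep{KKV04}. We prove all these steps, and take for granted only elementary topology, the monads named in the statements, and the classical dualities for \emph{maps}, which are also the input of \citep{HN13}.

\section{Kleisli categories}

In this section we prove the general criterion. Let $\mT=(T,e,m)$ be a monad on a category $\cat{X}$. A morphism $r:X\kto Y$ of the \df{Kleisli category} $\cat{X}_\mT$ is a morphism $r:X\to TY$ of $\cat{X}$, and its composite with $s:Y\kto Z$ is $s\circ r=m_Z\cdot Ts\cdot r$. The functor $F_\mT:\cat{X}\to\cat{X}_\mT$ sends $f:X\to Y$ to $e_Y\cdot f$.

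\begin{assumption}\label{ass}
We are given a faithful functor $|-|:\cat{X}\to\cat{Set}$, an object $\tilde X=TX_1$, and an algebra $\tilde B$ with carrier $|\tilde X|$ for a possibly infinitary signature $\Omega'$. For $h:X\to\tilde X$ put $\bar h=m_{X_1}\cdot Th$. We require, for each object $X$:
\begin{itemize}
\item $JX=\cat{X}(X,\tilde X)$ is a subalgebra of $\tilde B^{|X|}$, and $h\mapsto\bar h$ is a homomorphism $JX\to JTX$;
\item the maps $\bar h$ ($h\in JX$) separate the points of $TX$ and form an \df{initial} source: a map $|Z|\to|TX|$ is a morphism as soon as its composite with every $\bar h$ is one.
\end{itemize}
\end{assumption}

These conditions follow from Assumptions 1 and 2 of \citep{HN13}. They provide injective maps
\[
 j_X:|TX|\to\Hom(JX,\tilde B),\quad t\mapsto(h\mapsto\bar h(t)).
\]

\begin{proposition}\label{prop:J}
The formula $Jr(h)=\bar h\cdot r$ defines a faithful functor $J:\cat{X}_\mT\to(\Omega'\text{-}\cat{Alg})^\op$ with $JF_\mT=\cat{X}(-,\tilde X)$. If every $j_Y$ is surjective, then $J$ is also full, so that $\cat{X}_\mT$ is dual to the category of those $\Omega'$-algebras which are isomorphic to some $JX$.
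\end{proposition}
\begin{proof}
Since $\bar h\cdot r=h\circ r$, the assignment $J$ is the hom-functor $\cat{X}_\mT(-,X_1)$, and $h\circ F_\mT f=h\cdot f$. Each $Jr$ is a homomorphism because $h\mapsto\bar h$ is one and the operations are pointwise. For a homomorphism $\varphi:JY\to JX$, the equation $Jr=\varphi$ reads
\[
 j_Y(r(x))=\ev_x\cdot\,\varphi\qquad(x\in|X|),
\]
where $\ev_x:JX\to\tilde B$ is evaluation at $x$. At most one map $r:|X|\to|TY|$ solves it, and one does if $j_Y$ is surjective. This map is a morphism by initiality, since $\bar h\cdot r=\varphi(h)$ is a morphism for every $h$.
\end{proof}

Let $\cat{B}$ be a category of algebras whose signature contains $\Omega'$. We write $\cat{B}_{\Omega'}$ for the category with the same objects and all $\Omega'$-homomorphisms. The category $\cat{B}\text{-}\cat{Op}(\Omega')$ consists of the objects of $\cat{B}$ with a chosen $\Omega'$-endomorphism, and the morphisms of $\cat{B}$ commuting with these.

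\begin{corollary}\label{cor:coalg}
If $J$ is full and $\cat{X}(-,\tilde X)$ lifts to an equivalence $\cat{X}\simeq\cat{B}^\op$, then the category $\cat{Coalg}(T)$ of coalgebras for $T$ is dual to $\cat{B}\text{-}\cat{Op}(\Omega')$.
\end{corollary}
\begin{proof}
The functor $J$ matches the coalgebras $r:X\to TX$ with the $\Omega'$-endomorphisms of $JX$. The condition $Tf\cdot r=r'\cdot f$ on a coalgebra morphism is the equation $F_\mT f\circ r=r'\circ F_\mT f$, which $J$ preserves and reflects.
\end{proof}

\begin{remark}
In \citep{HN13} the maps $j_X$ underlie a morphism of monads, and the criterion asks for its invertibility; this implies our hypothesis. The abstract form \citep[Theorem 1.10]{HN13} is the same calculation. Given adjunctions $F\dashv G$ and $F'\dashv G'$ with $F'=JF$, put $j_Y=G'J\varepsilon_{FY}\cdot\eta'_{GFY}$. If $u:FX\to FY$ has transpose $r$, then $Ju$ has transpose $j_Y\cdot r$, by naturality of the unit $\eta'$. So $J$ is an equivalence when $j$ is invertible and $F$ and $F'$ are essentially surjective.
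\end{remark}

\section{Spectral spaces, densities, and Vietoris spaces}

We begin by fixing terminology. Lattices are bounded, and a \df{hemimorphism} is a map preserving finite suprema, the empty one included. We write $PX$, $OX$ and $KX$ for the sets of all, of open, and of compact open subsets of $X$. A space $X$ is \df{spectral} if it is sober and $KX$ is a basis closed under finite intersections, and it is a \df{Stone space} if it is moreover Hausdorff. A map between spectral spaces is \df{spectral} if preimages of compact opens are compact open.

For a distributive lattice or a frame $D$, let $\pt D$ be the set of lattice or frame homomorphisms $D\to2$, with the topology generated by the sets $\hat d=\{\varphi\mid\varphi(d)=1\}$. The following facts are classical (see \citep{Sto36,Sto38} and \citep{Joh82}).

\begin{theorem}\label{thm:Stone}
For a distributive lattice $D$, the space $\pt D$ is spectral, it is a Stone space if $D$ is Boolean, and $d\mapsto\hat d$ is an isomorphism $D\to K(\pt D)$. For a frame $D$, the space $\pt D$ is sober. The functors $K$, $O$ and $P$ give equivalences
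\[
 \cat{Spec}\simeq\cat{DLat}^\op,\quad \cat{Stone}\simeq\cat{Bool}^\op,\quad
 \cat{Sob}\simeq\cat{SFrm}^\op,\quad \cat{Set}\simeq\cat{CABool}^\op,
\]
where $\cat{SFrm}$ and $\cat{CABool}$ are the categories of spatial frames and of complete atomic Boolean algebras.
\end{theorem}

Here is the identity announced in the Introduction.

\begin{lemma}\label{lem:density}
Let $X$ be a space, $Z$ a set and $\varphi:\mathcal{A}\to PZ$ a map, where either
\begin{enumerate}
\item $\mathcal{A}=OX$ and $\varphi$ preserves all unions, or
\item $X$ is spectral, $\mathcal{A}=KX$ and $\varphi$ preserves finite unions.
\end{enumerate}
Call $\varphi_x=\bigcap\{\varphi(U)\mid x\in U\in\mathcal{A}\}$ the \df{density} of $\varphi$ at $x$. Then $\varphi(A)=\bigcup_{x\in A}\varphi_x$ for all $A\in\mathcal{A}$.
\end{lemma}
\begin{proof}
By definition, $\varphi_x\subseteq\varphi(A)$ for $x\in A$. If $z$ lies in none of these $\varphi_x$, then the sets $U\in\mathcal{A}$ with $z\notin\varphi(U)$ cover $A$, and in case (2) finitely many of them do. Hence $z\notin\varphi(A)$.
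\end{proof}

The \df{lower Vietoris space} $VX$ is the set of closed subsets of $X$, with the topology generated by the sets $U^\Diamond=\{C\mid C\cap U\neq\varnothing\}$ for $U$ open. It gives the monad $\mV$ on $\cat{Top}$, with $Vf(C)=\overline{f[C]}$, unit $x\mapsto\overline{\{x\}}$, and union as multiplication. The operation $(-)^\Diamond$ preserves unions, and
\begin{equation}\label{eq:diamond}
 (Vf)^{-1}(U^\Diamond)=(f^{-1}U)^\Diamond,\qquad e_X^{-1}(U^\Diamond)=U,\qquad m_X^{-1}(U^\Diamond)=(U^\Diamond)^\Diamond.
\end{equation}
For a Stone space $X$, the \df{Vietoris space} $\hat VX$ arises from $VX$ by declaring also the complements of the sets $Q^\Diamond$ to be open, for $Q$ compact. It suffices to take $Q\in KX$, since a closed set which misses $Q$ misses a compact open superset of $Q$. The monad $\hat\mV$ on $\cat{Stone}$ is given by the same formulas as $\mV$, and satisfies \eqref{eq:diamond} as well.

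\begin{corollary}\label{cor:points}
In either case of Lemma~\ref{lem:density}, the maps $\varphi:\mathcal{A}\to2$ with the stated preservation property correspond bijectively to the closed sets $C\subseteq X$, via $\varphi(A)=1\iff C\in A^\Diamond$.
\end{corollary}
\begin{proof}
Every closed set defines such a map, and is determined by it because $\mathcal{A}$ is a basis. Given $\varphi$, identify $2$ with $P1$ and put $C=\{x\mid\varphi_x=1\}$. Its complement is the open set $\bigcup\{U\mid\varphi(U)=0\}$, and the lemma says that $C$ defines $\varphi$.
\end{proof}

\begin{corollary}\label{cor:spectral}
Every space $VX$ is sober. If $X$ is spectral, then so is $VX$, and the sets $A^\Diamond$ $(A\in KX)$ generate the lattice $K(VX)$. If $X$ is a Stone space, then so is $\hat VX$, and these sets generate the Boolean algebra $K(\hat VX)$.
\end{corollary}
\begin{proof}
For spectral $X$, let $D$ be the distributive lattice presented by generators $d_A$ ($A\in KX$) and the relations saying that $A\mapsto d_A$ preserves finite suprema. Corollary~\ref{cor:points} is a bijection $\pt D\to VX$ which takes $\hat d_A$ to $A^\Diamond$. These sets generate the two topologies, so it is a homeomorphism, and Theorem~\ref{thm:Stone} applies. For $\hat VX$, take the Boolean algebra with the same presentation. For the first claim, take the frame with generators $d_A$ ($A\in OX$) and the relations for all suprema.
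\end{proof}

Consequently, a map from a spectral space to $VX$, or from a Stone space to $\hat VX$, is spectral precisely when the preimages of the sets $A^\Diamond$ ($A\in KX$) are compact open. In particular, by \eqref{eq:diamond}, the monad $\mV$ restricts to $\cat{Spec}$.

\section{Six dualities}

We now apply Proposition~\ref{prop:J}. Besides $\mV$ and $\hat\mV$ we consider the powerset monad $\mP$ on $\cat{Set}$, which also satisfies \eqref{eq:diamond}, and the filter monads $\mF$ on $\cat{Set}$ and on $\cat{Top}$. Here $FX$ is the set of all filters of $PX$, respectively $OX$, including the improper one. In the second case its topology is generated by the sets $A^\#=\{\mathfrak{f}\mid A\in\mathfrak{f}\}$. The structure of these two monads is defined by \eqref{eq:diamond} with $F$ and $\#$ in place of $V$ and $\Diamond$.

\begin{theorem}\label{thm:dual}
In each row of the table, $J$ is an equivalence $\cat{X}_\mT\simeq\cat{B}_{\Omega'}^\op$.
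\[
\begin{array}{ccccc}
 \cat{X} & \mT & JX & \cat{B} & \Omega'\\ \hline
 \cat{Set} & \mP & PX & \cat{CABool} & \bigvee\\
 \cat{Set} & \mF & PX & \cat{CABool} & \top,\wedge\\
 \cat{Top} & \mF & OX & \cat{SFrm} & \top,\wedge\\
 \cat{Top} & \mV & OX & \cat{SFrm} & \bigvee\\
 \cat{Spec} & \mV & KX & \cat{DLat} & \bot,\vee\\
 \cat{Stone} & \hat\mV & KX & \cat{Bool} & \bot,\vee
\end{array}
\]
Moreover, with $\cat{Sob}$ in place of $\cat{Top}$, each row gives $\cat{Coalg}(T)\simeq\cat{B}\text{-}\cat{Op}(\Omega')^\op$.
\end{theorem}
\begin{proof}
Take $X_1=1$. Then $\tilde X=T1$ has two points, and we identify $h:X\to\tilde X$ with the preimage $A$ of the singleton $1^\Diamond$, or of the singleton $\varnothing^\#$ for the filter monads. This gives the third column. By \eqref{eq:diamond}, the map $h\mapsto\bar h$ becomes $A\mapsto A^\Diamond$ or $A\mapsto A^\#$, and so it preserves the operations in $\Omega'$. Initiality is automatic in $\cat{Set}$, holds by definition in $\cat{Top}$, and holds in $\cat{Spec}$ and $\cat{Stone}$ by Corollary~\ref{cor:spectral}. Each $j_X$ is bijective: for the filter monads this is the definition of a filter, and for the others it is Corollary~\ref{cor:points}, applied to a discrete space in the case of $\mP$. By Theorem~\ref{thm:Stone}, every object of $\cat{B}$ is isomorphic to some $JX$. Proposition~\ref{prop:J} now gives the first assertion.

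The second follows from Corollary~\ref{cor:coalg}, once we know that $\mV$ and $\mF$ restrict to $\cat{Sob}$. For $\mV$ this is part of Corollary~\ref{cor:spectral}. Likewise, $FX\simeq\pt D$ for the frame $D$ with generators $d_A$ ($A\in OX$) and the relations for finite infima.
\end{proof}

Reading $y\in r(x)$ as a relation between $x$ and $y$, we write $\cat{SpecRel}$ for $\cat{Spec}_\mV$ and $\cat{StoneRel}$ for its full subcategory of Stone spaces. The latter is $\cat{Stone}_{\hat\mV}$: the morphisms agree by Corollary~\ref{cor:spectral}, and composition agrees since the faithful functor $J$ is given on both by
\[
 Jr(B)=\{x\mid r(x)\cap B\neq\varnothing\}.
\]

\begin{remark}
Composition in $\cat{SpecRel}$ is ordinary composition of relations. Indeed, for $r:X\kto Y$ and $s:Y\kto Z$, the equation $J(s\circ r)=Jr\cdot Js$ shows that $(s\circ r)(x)$ is the closure of $\bigcup_{y\in r(x)}s(y)$. If $z$ is in this closure, the sets $Js(U)$ with $z\in U\in KZ$ form a filter base in $KY$ and all meet $r(x)$. So they lie in a prime filter disjoint from the ideal of sets missing $r(x)$. This prime filter consists of the compact open neighbourhoods of a point $y$, and $y\in r(x)$ and $z\in s(y)$ because both sets are closed. In $\cat{Top}_\mV$ the closure has to be kept.
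\end{remark}

\section{Tensor products}

We turn to the second use of Lemma~\ref{lem:density}. Let $X\otimes Y$ denote the topological product of spectral spaces $X$ and $Y$. It is spectral, and $J(X\otimes Y)$ consists of the finite unions of rectangles $A\times B$ with $A\in JX$ and $B\in JY$. Hence, for each $x\in X$, taking the section $W_x=\{y\mid(x,y)\in W\}$ is a hemimorphism $J(X\otimes Y)\to JY$.

A \df{bimorphism} is a map of two variables which is a hemimorphism in each of them. A \df{tensor product} of $L$ and $M$ is a bimorphism $L\times M\to L\otimes M$ through which every bimorphism on $L\times M$ factors by a unique hemimorphism.

\begin{lemma}\label{lem:tensor}
Let $X$ and $Y$ be spectral spaces and let $N$ be any join-semilattice with bottom element. For every bimorphism $f:JX\times JY\to N$ there is a unique hemimorphism $g:J(X\otimes Y)\to N$ with $g(A\times B)=f(A,B)$ for all $A\in JX$ and $B\in JY$.
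\end{lemma}
\begin{proof}
The map $n\mapsto\{c\in N\mid n\not\le c\}$ is an injective hemimorphism, so we may assume that $N\subseteq PZ$ for a set $Z$, with unions as finite suprema. Put
\[
 f_x(B)=\bigcap\{f(A,B)\mid x\in A\in JX\}
 \qquad\text{and}\qquad
 g(W)=\bigcup_{x\in X}f_x(W_x).
\]
Each $f_x:JY\to PZ$ is a hemimorphism: it is monotone and preserves $\varnothing$, and if $z\notin f(A,B)$ and $z\notin f(A',B')$ with $x\in A\cap A'$, then $z\notin f(A\cap A',B\cup B')$. Therefore $g$ is a hemimorphism into $PZ$. Since $f_x(B)$ is the density of $f(-,B)$ at $x$, Lemma~\ref{lem:density} gives
\[
 g(A\times B)=\bigcup_{x\in A}f_x(B)=f(A,B).
\]
As every $W$ is a finite union of rectangles, $g$ takes its values in $N$ and is unique.
\end{proof}

For morphisms $r:X\kto X'$ and $s:Y\kto Y'$ of $\cat{SpecRel}$, put $(r\otimes s)(x,y)=r(x)\times s(y)$.

\begin{theorem}\label{thm:tensor}
Any two objects of $\cat{DLat}_{\bot,\vee}$, or of $\cat{Bool}_{\bot,\vee}$, have a tensor product in that category. The operation $\otimes$ is a bifunctor on $\cat{SpecRel}$ and on $\cat{StoneRel}$, and the equivalences $J$ satisfy
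\[
 J(X\otimes Y)\simeq JX\otimes JY,
\]
naturally in $X$ and $Y$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:tensor}, the bimorphism $(A,B)\mapsto A\times B$ makes $J(X\otimes Y)$ a tensor product of $JX$ and $JY$. It is a distributive lattice, and a Boolean algebra when $X$ and $Y$ are Stone spaces. By Theorem~\ref{thm:Stone}, this covers all pairs of objects. Furthermore,
\[
 (r\otimes s)^{-1}\bigl((A\times B)^\Diamond\bigr)=Jr(A)\times Js(B)
 \qquad(A\in JX',\ B\in JY').
\]
Since $(-)^\Diamond$ preserves unions, $r\otimes s$ is spectral by Corollary~\ref{cor:spectral}, and the same equation says that $J(r\otimes s)=Jr\otimes Js$. This gives naturality and, as $J$ is faithful, the functoriality of $\otimes$.
\end{proof}

\begin{remark}
The proof of Lemma~\ref{lem:tensor} makes no use of the distributivity of $JY$. One may replace $JY$ by any join-semilattice $M$ with bottom element, a rectangle by the function $X\to M$ with value $b$ on $A$ and $\bot$ elsewhere, and the section at $x$ by the value at $x$. The same lines then identify $JX\otimes M$ with the subsemilattice of $M^X$ generated by these functions. In particular $JX\otimes-$ preserves embeddings, which recovers the flatness of distributive lattices (see \citep{GW99}) without a reduction to the finite case.
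\end{remark}

\end{document}
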